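# Optimal Measurements for the CGLMP and Chained Bell Inequalities on Maximally Entangled States

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine the largest violation of the Collins–Gisin–Linden–Massar–Popescu (CGLMP) inequality, and of its chained extension to $m$ settings per party, that a maximally entangled state can produce. The result holds for every $m\ge2$, every number $d\ge 2$ of outcomes, every finite local dimension, and arbitrary positive operator-valued measures (POVMs). We prove that the standard Fourier measurements are optimal, and that they are the only optimal measurements up to a change of basis and an unused tensor factor. For $m=2$, this establishes the optimality statement of Open Quantum Problem 27B. The proof constructs valid linear inequalities for the correlations of maximally entangled states, one for each configuration of $d$ points on a circle. An explicit nonnegative combination of them is then shown to imply the desired bound for all $m$ and $d$.

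## I. Introduction

The CGLMP inequality was introduced by Collins *et al.* in 2002 [1] as a Bell inequality for two parties, each having two measurements with $d$ outcomes. Barrett, Kent, and Pironio [2] later extended it to a chain of $m$ measurements per party. On a maximally entangled state, the best known violations come from diagonal phase shifts followed by a discrete Fourier transform [1]–[3]. For $m=2$ and $d>2$, other states can do better [4], but the maximally entangled state remains the standard reference for these tests.

Problem 27B of the Open Quantum Problems list [5] asks for a proof that the optimal CGLMP measurements on a maximally entangled state must have this Fourier form. Zohren and Gill [6] also record their optimality as a conjecture. For general $m$, Tavakoli, Zohren, and Pawłowski [7] computed the value of the Fourier measurements and conjectured their optimality on numerical grounds.

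The case $d=2$ follows from the bounds of Tsirelson [8] and Wehner [9]. For fixed small parameters, semidefinite hierarchies give numerical bounds [10], [11]. As pointed out in [11], one cannot assume the measurements to be projective, since a Naimark dilation need not preserve maximal entanglement. Salavrakos *et al.* [12] changed the coefficients of the inequality so that the Fourier measurements become optimal by a sum-of-squares argument, and Sarkar *et al.* [13] proved uniqueness for that modified inequality with two settings.

We also recall an unrefereed online announcement of the case of $m=2$ and projective measurements. We attribute it from memory to Mishra and Senthilkumar, and have not been able to consult it. As we remember it, the argument passes to a cyclic family of unitaries, proves a continuum inequality through an eigenvalue estimate of Bessis–Moussa–Villani type, returns to finite $d$ through arcs of random lengths, and checks a final positivity condition by computer. We follow that overall plan and do not claim it, or the eigenvalue estimate, as ours. Every step that we need is proved below.

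In this work, we prove optimality and uniqueness for all $m$, all $d$, and all POVMs. Three ingredients go beyond the plan just described. A decomposition into triangles handles any number of settings. A dilation that permits the eigenvalue zero handles POVMs. Finally, an explicit reweighting of independent random points reduces the positivity condition, for all $m$ and $d$, to a few elementary estimates.

The paper proceeds as follows. Section II fixes notation, and Section III rewrites the Bell expression using its cyclic symmetry. Valid inequalities are constructed in Section IV and combined in Section V. The main result is Theorem 2 in Section VI, and Section VII concludes. The longer proofs are given in the appendices.

## II. Notation and Background

### A. General Notation

Throughout, $m,d\ge2$ are integers, $N=2m$, and
$$\omega=e^{2\pi i/d},\quad \zeta=e^{2\pi i/N},\quad \eta=e^{2\pi i/(Nd)},\quad \alpha=\frac\pi2-\frac\pi N,\quad \gamma(x)=\frac{\sin(2\alpha(1-x))}{\sin\pi x}.$$
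The representative of $r$ modulo $d$ in $\{0,\dots,d-1\}$ is $[r]$, and $x^+=\max(x,0)$. We write $\operatorname{Tr}$ for the trace, $\operatorname{tr}$ for the normalized trace, and $\|M\|_2^2=\operatorname{tr}(MM^*)$. Projections are always orthogonal.

### B. Chained Bell Inequalities

Denote Alice's outcomes by $X_0,X_2,\dots,X_{N-2}\in\mathbb Z_d$ and Bob's by $X_1,X_3,\dots,X_{N-1}\in\mathbb Z_d$, and set $X_{l+N}=X_l+1$. The chained Bell expression [2] is
$$I=\sum_{l=0}^{N-1}\mathbb E\big([X_l-X_{l+1}]\big).$$
In a local model the $N$ differences sum to $-1$ modulo $d$, so $I\ge d-1$. Smaller values of $I$ are thus larger violations. For $m=2$, the CGLMP expression of [1] equals $4-2I/(d-1)$ after relabeling outcomes.

### C. Strategies on Maximally Entangled States

Let the parties share $\Phi_D=D^{-1/2}\sum_j|jj\rangle$. After transposing Bob's operators, a *strategy* is a family of POVMs $(E_l^a)_{a\in\mathbb Z_d}$ on $\mathbb C^D$, indexed by $l\in\mathbb Z$, with
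$$E_{l+N}^a=E_l^{a-1},\qquad \Pr(X_l=a,\,X_{l+1}=b)=\operatorname{tr}(E_l^aE_{l+1}^b).$$

**Definition 1 (Fourier Strategy).** A strategy is a *Fourier strategy* if there is a unitary identification $\mathbb C^D=\mathbb C^d\otimes\mathbb C^{D/d}$ under which
$$E_l^a=|f_l^a\rangle\langle f_l^a|\otimes1,\qquad f_l^a=\frac1{\sqrt d}\sum_{j=0}^{d-1}e^{2\pi ij(a-l/N)/d}|j\rangle .$$

Its value will be seen to be
$$I^*=m(d-1)-\frac{2m}{d}\sum_{k=1}^{d-1}k\,\gamma(k/d). \tag{1}$$

## III. Symmetries of the Bell Expression

In this section, we attach $d-1$ real coordinates to a strategy and represent them as correlations of a cyclic family of matrices.

### A. Fourier Coordinates

**Definition 2.** For a strategy and $0\le k\le d$, let
$$U_{l,k}=\sum_a\omega^{ka}E_l^a,\qquad \rho_k=\frac{\eta^k}{N}\sum_{l=0}^{N-1}\operatorname{tr}(U_{l,k}U_{l+1,k}^*),\qquad e_k=\frac kd-\frac{\operatorname{Im}\rho_k}{\operatorname{Im}\zeta},$$
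$$y_k=\frac{\sin\alpha}2(e_k+e_{d-k}),\qquad z_k=\frac{\cos\alpha}2(e_k-e_{d-k}).$$

Note that $\rho_0=1$ and $e_0=e_d=0$.

**Lemma 1.** Every strategy satisfies
$$I=I^*+N\Delta,\qquad\text{where}\quad\Delta=\sum_{k=1}^{d-1}\gamma(k/d)\,e_k .$$
For a Fourier strategy, all $e_k$ vanish.

*Proof:* Let $q_k=k/d-e_k$. Since $U_{l,d-k}=U_{l,k}^*$, we have $\rho_{d-k}=\zeta\bar\rho_k$, and hence $\rho_k=q_{d-k}+\zeta q_k$. The expansion $[r]=\frac{d-1}2+\sum_{k=1}^{d-1}\omega^{kr}/(\omega^{-k}-1)$ gives
$$\frac IN=\frac{d-1}2+\sum_{k=1}^{d-1}\rho_kK(k/d),\qquad K(x)=\frac{ie^{2i\alpha x}}{2\sin\pi x}.$$
As $\zeta=-e^{-2i\alpha}$, we have $\zeta K(x)+K(1-x)=-\gamma(x)$, which proves the identity.

In a Fourier strategy, $U_{l,k}$ maps $|j\rangle$ to $\eta^{lk}|j-k\rangle$ if $j\ge k$, and to $\eta^{lk}\zeta^{-l}|j-k+d\rangle$ otherwise. Thus $\rho_k=1-k/d+\zeta k/d$. ∎

The next inequality is the tracial form of the bound underlying [12]. Its equality case is close to the result of [13].

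**Lemma 2.** Every strategy has $y_k\ge0$ for all $k$. If all $y_k$ vanish, then the strategy is a Fourier strategy.

*Proof:* Writing $U=U_{l,k}$, we have
$$1-U^*U=\sum_a(\omega^{ka}-U)^*E_l^a(\omega^{ka}-U)\ge0. \tag{2}$$
The sequence $\eta^{-lk}U_{l,k}$ has period $N$ in $l$, so it equals $\sum_{r=0}^{N-1}\zeta^{-rl}M_r$ for some matrices $M_r$. By Parseval's identity, $\sum_r\|M_r\|_2^2\le1$ and $\rho_k=\sum_r\zeta^r\|M_r\|_2^2$. Therefore
$$2y_k=\cos\frac\pi N-\operatorname{Re}(e^{-i\pi/N}\rho_k)=\cos\frac\pi N-\sum_r\|M_r\|_2^2\cos\frac{(2r-1)\pi}N\ge0 .$$

Suppose that equality holds for every $k$. Then all $U_{l,k}$ are unitary, and only $M_0$ and $M_1$ can be nonzero. In other words, $\eta^{-lk}U_{l,k}$ is an affine function of $\xi=\zeta^{-l}$. By (2), $E_l^a$ is supported on the $\omega^a$-eigenspace of $U_{l,1}$. Since the $E_l^a$ sum to $1$, they are its spectral projections, and $U_{l,k}=U_{l,1}^k$.

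Now put $U=U_{0,1}$ and write $\eta^{-l}U_{l,1}=U(1+(\xi-1)\Pi)$. Unitarity for all $N\ge4$ values of $\xi$ gives $(1-\Pi)^*\Pi=0$, so $\Pi$ is a projection. With $\Pi_j=U^{-j}\Pi U^j$,
$$\eta^{-lk}U_{l,k}=U^k(1+(\xi-1)\Pi_{k-1})\cdots(1+(\xi-1)\Pi_0).$$
This is affine in $\xi$ for $k<d$, and equals $\xi$ for $k=d$.

If $\Pi_0,\dots,\Pi_{k-2}$ are mutually orthogonal, the product following $U^k$ is a polynomial of degree at most two in $\xi$. Its quadratic coefficient $\Pi_{k-1}(\Pi_0+\dots+\Pi_{k-2})$ must vanish. By induction, $\Pi_0,\dots,\Pi_{d-1}$ are mutually orthogonal, and the case $k=d$ shows that they sum to $1$.

Since $U^d=1$, there is a basis in which $\Pi=|0\rangle\langle0|\otimes1$ and $U=\sum_{j\in\mathbb Z_d}|j-1\rangle\langle j|\otimes1$. The $U_{l,1}$ are then those of Definition 1. ∎

### B. Dilation

Call a matrix *admissible* if it is normal and each of its eigenvalues is zero or an $N$-th root of unity.

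**Lemma 3.** For every strategy there are admissible matrices $V_j$, $j\in\mathbb Z$, with $V_{j+d}=\zeta V_j$ and
$$\sum_{j=0}^{d-1}\operatorname{tr}(V_{j+k}V_j^*)=\rho_k\qquad(0\le k\le d).$$

*Proof:* On $\bigoplus_{l\in\mathbb Z_{Nd}}\mathbb C^D$, define $F^a=\bigoplus_lE_l^a$, $\mathbf U_k=\bigoplus_lU_{l,k}$, and the shift $(T\xi)_l=\xi_{l+1}$. Then $F^a=T^{-Na}F^0T^{Na}$. If $Q_j$ projects onto the $\omega^j$-eigenspace of $T^N$, it follows that
$$\mathbf U_k=\sum_a\omega^{ka}F^a=d\sum_{j=0}^{d-1}Q_{j+k}F^0Q_j .$$
Thus $J_j=(dF^0)^{1/2}Q_j$ satisfies $J_{j+k}^*J_j=\mathbf U_kQ_j$. In particular, $J_j$ is isometric on the range of $Q_j$.

On that range, $\eta^jT^*$ is a unitary whose $N$-th power is $1$. Hence $V_j=\eta^jJ_jT^*J_j^*$ is admissible, and $V_{j+d}=\zeta V_j$. Finally,
$$\sum_j\operatorname{tr}(V_{j+k}V_j^*)=\eta^k\sum_j\operatorname{tr}(T^*\mathbf U_kQ_jT\mathbf U_k^*)=\eta^k\operatorname{tr}(\mathbf U_kT\mathbf U_k^*T^*)=\rho_k.\qquad∎$$

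## IV. Construction of Valid Inequalities From Points on a Circle

In this section, we construct homogeneous linear inequalities in the $e_k$ that are *valid*, i.e., satisfied by every strategy. By Lemma 1, all of them are tight for Fourier strategies.

### A. The General Construction

The construction rests on a continuum version of the problem.

**Theorem 1.** Let $V$ be a step function on $\mathbb R$ with admissible values and $V(s+1)=\zeta V(s)$. Put $\rho_V(x)=\int_0^1\operatorname{tr}(V(s+x)V(s)^*)\,ds$. Then
$$\int_0^1\gamma(x)\left(x\rho_V(0)-\frac{\operatorname{Im}\rho_V(x)}{\operatorname{Im}\zeta}\right)dx\ge0 .$$

*Proof:* See Appendix B. ∎

**Proposition 1.** Place $d$ points, not necessarily distinct, on $\mathbb R/\mathbb Z$, and let $\nu(s,x)$ count those in the arc $(s,s+x]$. Then the following inequality is valid:
$$\int_0^1\!\!\int_0^1\gamma(x)\,e_{\nu(s,x)}\,ds\,dx\ge0. \tag{3}$$

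*Proof:* Lift the points to a nondecreasing sequence with $\theta_{j+d}=\theta_j+1$. For $0\le c<d$, apply Theorem 1 to the function equal to $V_{j+c}$ on $[\theta_j,\theta_{j+1})$, and sum over $c$. By Lemma 3, the functions $\rho_V(x)$ sum to $\int_0^1\rho_{\nu(s,x)}\,ds$. Since $\int_0^1\nu(s,x)\,ds=xd$, the result is (3). ∎

### B. Even and Odd Parts

With $u=1-2x$, we have $\gamma(x)=g_{\rm e}(u)\sin\alpha+g_{\rm o}(u)\cos\alpha$, where
$$g_{\rm e}(u)=\frac{\cos\alpha u}{\cos(\pi u/2)},\qquad g_{\rm o}(u)=\frac{\sin\alpha u}{\cos(\pi u/2)}.$$
Put $u_k=1-2k/d$ and $\langle f,y\rangle=\sum_{k=1}^{d-1}f(u_k)y_k$, and define $\langle f,z\rangle$ likewise. Then $\Delta=\langle g_{\rm e},y\rangle+\langle g_{\rm o},z\rangle$. Write
$$g_{\rm e}+g_{\rm o}=\sum_{n\ge0}g_nu^n,\qquad(1-u^2)(g_{\rm e}+g_{\rm o})=\sum_{n\ge0}a_nu^n .$$
Thus $a_n=g_n-g_{n-2}$ for $n\ge2$, and the second series converges for $|u|<3$. Direct expansion gives
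$$g_0=1,\quad g_1=\alpha,\quad g_2=\frac{\pi^2}8-\frac{\alpha^2}2,\quad g_3=\alpha\Big(\frac{\pi^2}8-\frac{\alpha^2}6\Big),\quad g_4=\frac{5\pi^2-4\alpha^2}{48}\,g_2. \tag{4}$$
Summing residues at the odd integers gives, for $n\ge1$,
$$g_n=\frac4\pi\sum_{j=1,3,5,\dots}\frac1{j^{n+1}}\times\begin{cases}\sin(j\pi/N),&n\text{ even},\\ \cos(j\pi/N),&n\text{ odd}.\end{cases} \tag{5}$$

**Lemma 4.** We have $a_n<0$ for even $n\ge2$, and $g_n>0$ for all $n$.

*Proof:* For $n=2,4$, use (4) and $\alpha\ge\pi/4$. For even $n\ge6$, (5) gives
$$a_n=-\frac4\pi\sum_{j\ge3\text{ odd}}(j^2-1)j^{-n-1}\sin(j\pi/N).$$
Here $\sin(3\pi/N)\ge\sin(\pi/N)$ and $|\sin(j\pi/N)|\le j\sin(\pi/N)$. The term $j=3$ dominates, because
$$8\cdot3^{-7}>0.0024>\sum_{j\ge5\text{ odd}}j^{-4}. \tag{6}$$
The even $g_n$ therefore decrease to $\frac4\pi\sin(\pi/N)>0$. For odd $n$, the term $j=1$ dominates in (5). ∎

### C. Three and Four Clusters

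Let $g_{\min}=\inf\{g_n:n\ge3\text{ odd}\}$, and define
$$\kappa_3=\frac{1+0.433\,g_2}{\alpha/3+0.313\,g_{\min}},\qquad\kappa_4=\frac{1+0.727\,g_2}{\alpha/2+0.546\,g_{\min}}.$$
Placing all points at three or four equally spaced positions yields the following inequalities.

**Lemma 5.** For $d\ge3$ and odd $j\ge1$, the following are valid:

1) $\langle u^j,z\rangle\ge-\kappa_3\langle1,y\rangle$;

2) $\langle u-u^j,z\rangle\ge-\kappa_3\big\langle\min\{1,\tfrac{j-1}4(1-u^4)\},y\big\rangle$;

3) $\langle u,z\rangle\ge-\kappa_4\langle1,y\rangle$.

*Proof:* See Appendix C. ∎

### D. Reweighted Random Points

Averaging (3) over independent uniform points gives an inequality close to $\Delta\ge0$. For small $m$, the odd part of the error has the wrong sign, and we correct it with a weight. Let
$$\varphi(u)=\frac{u(1-u^2)}{g_{\rm o}(u)},\qquad\psi(u)=\varphi(u)g_{\rm e}(u)=u(1-u^2)\cot\alpha u .$$
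The function $\varphi$ is even and has double zeros at $\pm1$.

**Construction 1.** Fix $0\le\lambda\le1/5$. On $[0,1]$, put $W(x)=\lambda\varphi(1-2x)/(4d)$ and $C=W''/2$, and extend $C$ periodically. Draw $\theta_1,\dots,\theta_d$ independently and uniformly from $\mathbb R/\mathbb Z$. Multiply (3) by
$$\Omega=1+\sum_{a\ne b}C(\theta_a-\theta_b)$$
and take the expectation.

**Lemma 6.** The weight $\Omega$ is nonnegative.

*Proof:* See Appendix D. ∎

To evaluate the construction, define polynomials by $R_0=R_1=0$ and
$$(d+n)R_{n+1}=d\,uR_n+nR_{n-1}+n(d+1)u^{n-1}. \tag{7}$$
By induction, for $n\ge2$ the polynomial $R_n$ has nonnegative coefficients, degree $n-2$, the parity of $n$, and $R_n(1)\le\binom n2$. In particular,
$$R_2=1,\qquad R_3=\frac{3d+2}{d+2}\,u,\qquad R_4(1)=\frac{6d^2+14d+12}{(d+2)(d+3)}.$$

Let $Y_k=1-2X$, where $X\sim\operatorname{Beta}(k+1,d-k+1)$. Then
$$\mathbb EY_k=\frac{d\,u_k}{d+2},\qquad\mathbb E(1-Y_k^2)=\frac{d^2(1-u_k^2)+4d+4}{(d+2)(d+3)}\ge\frac{d+2}{d+3}(1-u_k^2). \tag{8}$$

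**Proposition 2.** The inequality $(d+1)\Delta\ge\langle L_{\rm e},y\rangle+\langle L_{\rm o},z\rangle$ is valid, where
$$L_{\rm e}(u_k)=-\sum_{n\ge2\text{ even}}a_nR_n(u_k)-\lambda\,\mathbb E\psi''(Y_k),\qquad L_{\rm o}(u)=\frac{6\lambda d}{d+2}\,u-\sum_{n\ge3\text{ odd}}a_nR_n(u).$$

*Proof:* Let $b_{d,k}(x)=\binom dkx^k(1-x)^{d-k}$, interpreted as zero unless $0\le k\le d$. The function $C$ is even with mean zero. For an arc of length $x$, the integral of $C(s-t)$ is therefore $W(x)$ when both variables range over the arc, and also when both range over its complement. It is $-W(x)$ in each mixed case. Hence
$$\mathbb E\big(\Omega\,\mathbf 1_{\nu(s,x)=k}\big)=b_{d,k}+d(d-1)W\,(b_{d-2,k-2}-2b_{d-2,k-1}+b_{d-2,k})=b_{d,k}+Wb_{d,k}''.$$
For $0<k<d$, both $W\gamma$ and $b_{d,k}$ are smooth on $[0,1]$ and vanish at its endpoints. Integrating by parts twice, Construction 1 gives
$$\sum_{k=1}^{d-1}e_k\cdot d\int_0^1b_{d,k}\,\big(\gamma+(W\gamma)''\big)\,dx\ge0. \tag{9}$$

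For the first term, let $Z=1-2X$ with $X\sim\operatorname{Beta}(k,d-k)$. Then
$$d\int_0^1b_{d,k}(x)f(1-2x)\,dx=\frac{\mathbb E\big((1-Z^2)f(Z)\big)}{1-u_k^2}.$$
Integration by parts gives $(d+n)\mathbb EZ^{n+1}=d\,u_k\mathbb EZ^n+n\mathbb EZ^{n-1}$. Comparing with (7), we obtain
$$\mathbb EZ^n=u_k^n+\frac{1-u_k^2}{d+1}R_n(u_k).$$
The first term of (9) thus contributes
$$\Delta+\frac1{d+1}\Big(\sum_{n\text{ even}}a_n\langle R_n,y\rangle+\sum_{n\text{ odd}}a_n\langle R_n,z\rangle\Big).$$

Since $\varphi g_{\rm o}=u-u^3$, the second term gives $e_k$ the coefficient $\frac\lambda{d+1}\mathbb E\big(\psi''(Y_k)\sin\alpha-6Y_k\cos\alpha\big)$. The claim follows from (8). ∎

## V. Explicit Combinations for All Values of $m$

In this section, we combine Lemma 5 with Proposition 2 to prove the following result.

**Proposition 3.** Every strategy satisfies $(d+1)\Delta\ge\frac1{100}\sum_{k=1}^{d-1}y_k$.

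For $d=2$ we have $\Delta=y_1$, so assume $d\ge3$. For odd $n\ge3$, put $s_n=a_nR_n(1)$ and $c_n=\binom n2a_n$, so that $|s_n|\le|c_n|$. In the rest of this section, sums over $n$ or $j$ run over odd integers. Choose
$$\lambda=\frac{d+2}{6d}\sum_{n\ge3}s_n^+\le\frac5{18}\sum_{n\ge3}c_n^+. \tag{10}$$
We will see that $\lambda<1/5$ in every case. With this choice,
$$L_{\rm o}=\sum_{n\ge3,\ a_n>0}a_n\big(R_n(1)u-R_n\big)+\sum_{n\ge3,\ a_n<0}|a_n|R_n. \tag{11}$$
The first sum is a nonnegative combination of the functions $u-u^j$, and its term $n=3$ is zero. The second is a nonnegative combination of the $u^j$. Lemma 5 therefore bounds $\langle L_{\rm o},z\rangle$ below in terms of $y$. As $y_k\ge0$, it suffices to show that the resulting total coefficient of each $y_k$ is at least $0.01$.

We need two preliminary estimates. First, (4) and (5) give $c_3=\alpha(g_2-3+\pi^2/4)$ and, for $n\ge5$,
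$$c_n=-\sum_{j\ge3}w_{n,j}\cos\frac{j\pi}N,\qquad w_{n,j}=\frac4\pi\binom n2\frac{j^2-1}{j^{n+1}}. \tag{12}$$
Summing over $n$,
$$w_j:=\sum_{n\ge5}w_{n,j}=\frac4\pi\left(\frac{3j^2+1}{(j^2-1)^2}-\frac{3(j^2-1)}{j^4}\right).$$
Consequently,
$$\sum_{j\ge3}w_j=\frac{\pi^3}8-\frac{7\pi}6<0.2106,\quad w_3<0.18,\quad\sum_{j\ge5}w_j<0.031,\quad\sum_{j\ge7}w_j<0.0095. \tag{13}$$

Second, $\alpha u\cot\alpha u=1-\sum_{r\ge1}t_ru^{2r}$, where $t_r=2\sum_{p\ge1}(\alpha/(p\pi))^{2r}$ decreases in $r$. Hence $\psi''$ is a constant plus a series in $u^2$ with nonnegative coefficients. On $[-1,1]$ this gives
$$\psi''(u)\le\psi''(1)-\big(\psi''(1)-\psi''(0)\big)(1-u^2)\le\psi''(1), \tag{14}$$
where
$$\psi''(0)=-\frac2\alpha-\frac{2\alpha}3,\qquad\psi''(1)=\frac{4\alpha}{\sin^2\alpha}-6\cot\alpha\le2\pi.$$
The last bound uses $\sin^2\alpha\ge2\alpha/\pi$ on $[\pi/4,\pi/2]$.

### A. The Case $m=2$

Here $\alpha=\pi/4$, and (4) gives
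$$-a_2>0.0747,\qquad-a_4>0.02157,\qquad0.3084<c_3<0.3085 .$$
By (6), the term $j=3$ dominates in (12), so all odd $a_n$ are positive. Thus $g_{\min}=g_3>0.888$ and $\kappa_3<2.6$.

For $n\ge5$ we have $0\le s_n\le\bar c_n:=2^{-1/2}\sum_{j\ge3}w_{n,j}$, and $\sum_{n\ge5}\bar c_n<0.149$. In particular, (10) gives $\lambda<0.1271$. Since $w_{n,j}/w_{n,3}$ is nonincreasing in $n$, the mean of $n-3$ under the weights $\bar c_n$ is at most
$$\frac{\sum_{n\ge5}(n-3)\binom n23^{-n}}{\sum_{n\ge5}\binom n23^{-n}}=2.545\ldots<2.55. \tag{15}$$

Fix $k$ and put $v=1-u_k^2$. For $d\ge3$ we have
$$R_4(u_k)\ge R_4(1)u_k^2\ge3.6(1-v),\qquad\frac{(d+2)^2}{d(d+3)}s_3=\Big(1-\frac{d-4}{3d(d+3)}\Big)c_3>0.303 .$$
By (14), $-\psi''(u)\ge3.353(1-u^2)-0.2832$. Together with Lemma 4, (8), and (10), this yields
$$L_{\rm e}(u_k)\ge0.0747+0.0776(1-v)-0.036+0.558\,v\Big(0.303+\sum_{n\ge5}s_n\Big).$$

Applying Part 2) of Lemma 5 to (11) subtracts at most $0.65\,v(2-v)\sum_{n\ge5}(n-3)s_n$. The total multiplier of $s_n$ is then $0.558v-0.65(n-3)v(2-v)\le0$, so we may replace $s_n$ by $\bar c_n$. By (15), the coefficient of $y_k$ is at least
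$$0.1163+0.0914v+0.149\big(0.558v-0.65\cdot2.55\,v(2-v)\big).$$
This is at least $0.1163-0.3196v+0.247v^2$, whose minimum exceeds $0.012$.

### B. The Cases $m=3$ and $m=4$

For any $m\ge3$, apply Part 3) of Lemma 5 to the term $n=3$ of (11), and Parts 1) and 2) to the other terms. By Lemma 4 and (14), the coefficient of $y_k$ is at least
$$\mu=1-g_2-\lambda\psi''(1)-\kappa_4(-c_3)^+-\kappa_3\sum_{n\ge5}|c_n|. \tag{16}$$
Since $\cos(3\pi/N)\ge0$, (5), (6), (12), and (13) give
$$g_{\min}\ge\frac4\pi\Big(\cos\frac\pi N-0.0024\Big),\quad\sum_{n\ge5}c_n^+<0.031,\quad\sum_{n\ge5}|c_n|<0.18\cos\frac{3\pi}N+0.031 .$$
For $m=3,4$ we have $c_3>0$, and the resulting bounds are listed in Table I.

**Table I.** Bounds on the terms of (16).

| $m$ | $1-g_2$ | $c_3$ | $\lambda$ | $\psi''(1)$ | $\kappa_3$ | $\sum_{n\ge5}\lvert c_n\rvert$ | $\mu$ |
|---|---|---|---|---|---|---|---|
| 3 | $>0.314$ | $<0.161$ | $<0.054$ | $<2.13$ | $<1.9$ | $<0.031$ | $>0.13$ |
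| 4 | $>0.460$ | $<0.009$ | $<0.012$ | $<6.3$ | $<1.9$ | $<0.1$ | $>0.19$ |

### C. The Case $m\ge5$

Now $2\pi/5\le\alpha<\pi/2$ and $0<g_2<0.445$, so $0<-c_3<\alpha(0.533-g_2)$. Both $\cos(3\pi/N)$ and $\cos(5\pi/N)$ are nonnegative. Hence $\sum_{n\ge3}c_n^+<0.0095$ and $2\pi\lambda<0.017$. Moreover, $g_{\min}>1.2$, which gives
$$\kappa_3<1.26(1+0.433g_2),\qquad\alpha\kappa_4<1.091(1+0.727g_2).$$
Inserting these bounds and (13) into (16), we obtain
$$\mu\ge0.983-g_2-0.266(1+0.433g_2)-1.091(1+0.727g_2)(0.533-g_2).$$
The right-hand side is at least $0.135-0.447g_2+0.79g_2^2>0.07$. This completes the proof of Proposition 3. ∎

## VI. Optimality and Uniqueness

**Theorem 2.** Let $m,d\ge2$. For every $D$ and all POVMs on $\Phi_D$, we have $I\ge I^*$, with $I^*$ given by (1). Equality holds if and only if $d$ divides $D$ and the strategy is a Fourier strategy.

*Proof:* By Lemma 1, Proposition 3, and Lemma 2,
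$$I-I^*\ge\frac N{100(d+1)}\sum_{k=1}^{d-1}y_k\ge0 .$$
Equality forces all $y_k$ to vanish, and Lemma 2 then identifies the strategy. The converse is part of Lemma 1. ∎

For $m=2$ we have $\gamma(x)=1/(2\sin(\pi x/2))$, and Theorem 2 takes the following form.

**Corollary 1.** The maximum of the CGLMP expression over all maximally entangled states and all POVMs is
$$\frac4{d(d-1)}\sum_{k=1}^{d-1}\frac k{\sin(\pi k/(2d))},$$
and only Fourier strategies attain it.

**Example 1.** The maximum is $2\sqrt2$ for $d=2$ and $(12+8\sqrt3)/9\approx2.8729$ for $d=3$. As $d\to\infty$ it tends to $32\mathsf G/\pi^2\approx2.970$, where $\mathsf G$ is Catalan's constant. These are the values attained in [1].

**Corollary 2.** Consider the state $p|\Phi_D\rangle\langle\Phi_D|+(1-p)1/D^2$ and POVMs with $\operatorname{tr}E_l^a=1/d$ for all $l,a$. A violation of $I\ge d-1$ requires
$$p>\frac{(m-1)(d-1)}{m(d-1)-I^*},$$
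and exactly the Fourier strategies have this threshold.

*Proof:* On the maximally mixed state the outcomes are independent and uniform, so $I=m(d-1)$. The claim follows from linearity in the state and Theorem 2. ∎

## VII. Conclusion and Future Work

We have shown that the Fourier measurements are the unique optimizers of the CGLMP and chained inequalities on maximally entangled states, for any numbers of settings and outcomes. Neither additional local dimensions nor nonprojective measurements improve the violation.

Problem 27B also asks about resistance to noise and about Kullback–Leibler strength. Corollary 2 answers the noise question for the given inequality and measurements with uniform marginals. We have not treated noise thresholds with respect to other Bell inequalities, or Kullback–Leibler strength. The exact optimum for a fixed $D$ not divisible by $d$ is also left open.

## Appendix A: Two Matrix Lemmas

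For a function $h$ and a matrix $X$, we write $\operatorname{tr}h(X)$ for the average of $h$ over the eigenvalues of $X$. The first lemma uses the contour method of Stahl [14], as simplified by Eremenko [15]. Its density is of the kind found by Heinävaara [16].

**Lemma 7.** Let $G$ be Hermitian, let $B$ be a projection, and put $G_0=BGB+(1-B)G(1-B)$. Let $h$ be harmonic near the strip $0\le\operatorname{Im}\xi\le1$ and convex along its horizontal lines. Then
$$\operatorname{tr}h(G_0+iB)\le\operatorname{tr}h(G+iB).$$

*Proof:* For $0<s<1$, consider the roots $w$ of
$$\det(G+w(B-s)-t)=0. \tag{17}$$
The leading coefficient $\det(B-s)$ is nonzero. For real $t$, let $\pi\varrho(s,t)\ge0$ be the sum of $(\operatorname{Im}w)^+$ over the roots. If $|t|>\|G\|$, then $G-t$ is definite, so all roots are real and $\varrho=0$. We claim that every polynomial $f$ satisfies
$$\operatorname{Tr}f(G+iB)-\operatorname{Tr}f(G_0+iB)=\int_0^1\!\!\int_{\mathbb R}f''(t+is)\varrho(s,t)\,dt\,ds. \tag{18}$$

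By Rellich's theorem [17, Ch. II], the eigenvalues of $B+\varepsilon G$ can be chosen holomorphic near $\varepsilon=0$. Their derivatives there are the eigenvalues of the compressions of $G$ to the range and kernel of $B$. Thus, for large $|w|$, the eigenvalues of $G+wB$ have the forms $w+\beta_j(w)$ and $\chi_l(w)$. The functions $\beta_j,\chi_l$ are holomorphic at infinity and real on the real axis, and $G_0+iB$ has eigenvalues $i+\beta_j(\infty)$ and $\chi_l(\infty)$.

Fix $s$. For $\operatorname{Im}t>0$, equation (17) has no real root, so the sum $S(t)$ of its roots in the upper half-plane is holomorphic. It is bounded on bounded sets, and $\operatorname{Im}S$ extends continuously to $\pi\varrho(s,\cdot)$ on $\mathbb R$.

For large $|t|$, the roots are the solutions $w_j(t)$ of $(1-s)w+\beta_j(w)=t$ and the solutions of $-sw+\chi_l(w)=t$. The former lie in the same half-plane as $t$, and the latter lie in the opposite one. So $S=\sum_jw_j$ for large $t$, and this sum is real on the real axis.

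For a real polynomial $p$, apply Cauchy's theorem to $Sp$ on a large upper half-disc and take imaginary parts. This gives
$$\int_{\mathbb R}p(t)\varrho(s,t)\,dt=-\frac1{2\pi i}\sum_j\oint w_j(t)p(t)\,dt,$$
with the integral taken over a large circle. By linearity this holds for complex $p$ as well. Take $p(t)=f''(t+is)$, substitute $t=(1-s)w+\beta_j(w)$, and integrate by parts:
$$\int_{\mathbb R}f''(t+is)\varrho(s,t)\,dt=\frac1{2\pi i}\sum_j\oint f'\big((1-s)w+is+\beta_j(w)\big)\,dw .$$
The last contour can be a large circle independent of $s$. Integrating over $s$ gives
$$\frac1{2\pi i}\oint\frac{\operatorname{Tr}f(G+wB)-\sum_lf(\chi_l(w))-\sum_jf(i+\beta_j(w))}{w-i}\,dw .$$
Evaluating the first term at $w=i$ and the others at infinity proves (18).

Taking $f''=1$ shows that $\varrho$ has finite mass. Both spectra lie in the rectangle $[-\|G\|,\|G\|]+i[0,1]$. By Runge's theorem, (18) extends to all $f$ holomorphic near that rectangle. Choose $f$ with $\operatorname{Re}f=h$. Horizontal convexity means $\operatorname{Re}f''\ge0$, and the lemma follows. ∎

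For $N$-periodic matrix functions, define
$$\mathcal HF(s)=\frac1N\,\mathrm{p.v.}\!\int_0^N\cot\frac{\pi x}N\,F(s+x)\,dx,\qquad\mathcal J(F_1,F_2)=\frac1N\int_0^N\operatorname{tr}(F_1\,\mathcal HF_2)\,ds .$$
The operator $\mathcal H$ multiplies the $n$-th Fourier coefficient by $i\operatorname{sgn}n$. The bilinear form $\mathcal J$ is antisymmetric and vanishes if either argument is constant. In the scalar case, the next lemma follows from the distribution formula of Stein and Weiss [18].

**Lemma 8.** Let $a<b<c<a+N$. Let $P$ and $B$ be $N$-periodic projection-valued step functions with $PB=0$, whose means are $\frac{b-a}N1$ and $\frac{c-b}N1$. Then
$$\mathcal J(P,B)\le\mathcal J(\mathbf 1_{[a,b)},\mathbf 1_{[b,c)}),$$
where the indicators are extended periodically.

*Proof:* For $\tau\in\mathbb R$ and $0<s<1$, put
$$h(t+is)=\int_{\mathbb R}(t-r-\tau)^+\frac{\sin\pi s}{2(\cosh\pi r-\cos\pi s)}\,dr .$$
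This Poisson integral is harmonic and horizontally convex, with at most linear growth. It extends continuously to $(t-\tau)^+$ on the lower edge of the strip and to $0$ on the upper edge. Lemma 7 applies to $h(i/2+(1-\varepsilon)(\xi-i/2))$, so its conclusion holds for $h$ in the limit.

Let $G=\mathcal HB$. Since $P\le1-B$, the quantity $\operatorname{Tr}(P(G-\tau))$ is at most the sum of the positive eigenvalues of the compression of $G-\tau$ to $\ker B$. Thus, almost everywhere,
$$\operatorname{tr}(P(G-\tau))\le\operatorname{tr}h(G_0+iB)\le\operatorname{tr}h(G+iB). \tag{19}$$

Identify $\mathbb R/N\mathbb Z$ with the unit circle. Then $G+iB$ is the boundary value of a matrix function $X$ in the Hardy space $H^2$, with $X(0)=i\frac{c-b}N1$. Its imaginary part is the Poisson extension of $B$, which lies strictly between $0$ and $1$. The spectrum of $X$ therefore lies in the open strip, and $\operatorname{tr}h(X)$ is harmonic by the holomorphic functional calculus.

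The growth bound on $h$ and the $L^2$ convergence of $X$ allow us to use the mean value property on the boundary. Averaging (19) gives
$$\mathcal J(P,B)\le\tau\frac{b-a}N+h\Big(i\frac{c-b}N\Big).$$

For the scalar pair of indicators,
$$G(s)=\frac1\pi\log\left|\frac{\sin(\pi(c-s)/N)}{\sin(\pi(b-s)/N)}\right|$$
is increasing on $(c-N,b)$. With $\tau=G(a)$, both inequalities in (19) are equalities for this pair. It therefore attains the bound. ∎

## Appendix B: Proof of Theorem 1

For an antisymmetric array $F$, write $\partial F(a,b,c)=F_{ab}+F_{bc}+F_{ca}$. If $O$ and $F$ are antisymmetric $n\times n$ arrays and $O$ has zero row sums, then
$$n\sum_{a<b}O_{ab}F_{ab}=\sum_{a<b<c}\partial O(a,b,c)\,\partial F(a,b,c). \tag{20}$$
Indeed, the coefficient of $F_{ab}$ on the right is $\sum_c\partial O(a,b,c)=nO_{ab}$.

*Step 1: Reformulation.* For an $N$-periodic function $F$ with Fourier coefficients $\hat F_n$, let
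$$\mathcal Q(F)=\operatorname{Im}\mathcal J(F^*,F)=\sum_n\operatorname{sgn}(n)\|\hat F_n\|_2^2 .$$
Put $q=\operatorname{Im}\rho_V/\operatorname{Im}\zeta$. This function is Lipschitz and $q(0)=0$, so the integrals below converge. As in Lemma 1, $\rho_V(x+r)=\zeta^r(q(1-x)+\zeta q(x))$ for integer $r$. Splitting into unit intervals and reflecting the terms with $q(1-x)$ gives
$$\mathcal Q(V)=\frac1N\int_0^N\cot\frac{\pi x}N\operatorname{Im}\rho_V(x)\,dx=2\int_0^1q(x)\left(\frac1N\sum_{r=0}^{N-1}\sin\frac{2\pi(r+1)}N\cot\frac{\pi(x+r)}N\right)dx .$$
The expression in parentheses equals $\gamma(x)$. Indeed, both functions have period $N$, have the same residues at the integers, and vanish at $\pm i\infty$.

For the scalar function $V^0(s)=\zeta^{\lfloor s\rfloor}$ we have $q(x)=x$ on $[0,1]$. The theorem is therefore equivalent to
$$\mathcal Q(V)\le\rho_V(0)\,\mathcal Q(V^0). \tag{21}$$

*Step 2: Unitary values.* Suppose that $V$ has no zero eigenvalue, and let $V=\sum_{r=0}^{N-1}\zeta^rP_r$ be its spectral decomposition. Since $P_r(s+1)=P_{r-1}(s)$, each $P_r$ has mean $1/N$.

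Put $S_a=\sum_{r<a}P_r$ and $F_{ab}=\mathcal J(S_a,S_b)$ for $0\le a,b<N$. Up to an additive constant, $V=(\zeta^{-1}-1)\sum_a\zeta^aS_a$. Hence
$$\mathcal Q(V)=2|1-\zeta|^2\sum_{a<b}O_{ab}F_{ab},\qquad O_{ab}=\sin\frac{2\pi(b-a)}N .$$
For $a<b<c$, the number $\partial O(a,b,c)$ is twice the area of the triangle $\zeta^a,\zeta^b,\zeta^c$, and is positive. Also,
$$\partial F(a,b,c)=\mathcal J(S_b-S_a,S_c-S_b),$$
which by Lemma 8 is at most its value for $V^0$. Now (20) proves (21).

*Step 3: Zero eigenvalues.* Let $Z(s)$ project onto $\ker V(s)$. This function has period $1$. For positive $L\equiv1\pmod N$, put $Z_L(s)=V^0(Ls)Z(s)$. Step 2 applies to $V+Z_L$, so $\mathcal Q(V+Z_L)\le\mathcal Q(V^0)$.

The function $V^0(Ls)$ has modulus one, and its Fourier coefficients are supported on the nonzero multiples of $L$. It follows that $Z_L\to0$ weakly in $L^2$ as $L\to\infty$, and that
$$\mathcal Q(Z_L)\to\mathcal Q(V^0)\cdot\frac1N\int_0^N\|Z\|_2^2\,ds=(1-\rho_V(0))\,\mathcal Q(V^0).$$
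To see this, note that the limit is attained exactly when $Z$ is a trigonometric polynomial of degree less than $L/2$. The general case follows by $L^2$ approximation.

The cross terms in $\mathcal Q(V+Z_L)$ tend to zero by weak convergence, and (21) follows. ∎

## Appendix C: Proof of Lemma 5

Let $r\in\{3,4\}$. Place $k_1,\dots,k_r\ge1$ points, with $\sum_pk_p=d$, at $r$ equally spaced positions. For $1\le l<r$, the set of $s$ for which $(s,s+x]$ contains exactly a given run of $l$ clusters has measure $(1-|rx-l|)^+/r$.

Let $\mathbb E_{r,l}$ denote expectation for the density $r(1-|rx-l|)^+$, and keep $u=1-2x$. Put $\sigma_r=\mathbb E_{r,1}g_{\rm e}$ and $\tau_r=\mathbb E_{r,1}g_{\rm o}$. Since $g_{\rm e}$ is even and convex, $\mathbb E_{4,2}g_{\rm e}\le\sigma_4$. As $y\ge0$, inequality (3) gives
$$\sum_{p=1}^3(\sigma_3y_{k_p}+\tau_3z_{k_p})\ge0,\qquad\sum_{p=1}^4\Big(\sigma_4y_{k_p}+\tau_4z_{k_p}+\frac{\sigma_4}2y_{k_p+k_{p+1}}\Big)\ge0, \tag{22}$$
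where the index $p$ is cyclic.

All moments $\mathbb E_{r,1}u^n$ are nonnegative, because the density is symmetric about $u=1-2/r>0$. By Lemma 4,
$$\sigma_r\le1+g_2\,\mathbb E_{r,1}\frac{u^2}{1-u^2},\qquad\tau_r\ge\alpha\Big(1-\frac2r\Big)+g_{\min}\,\mathbb E_{r,1}\frac{u^3}{1-u^2}.$$
The two expectations follow by partial fractions from
$$\mathbb E_{r,l}\,x^{-1}=r\big((l+1)\ln(l+1)-2l\ln l+(l-1)\ln(l-1)\big).$$
They are $0.4321\ldots$ and $0.3139\ldots$ for $r=3$, and $0.7260\ldots$ and $0.5464\ldots$ for $r=4$. Hence $\sigma_r/\tau_r\le\kappa_r$.

*Parts 1) and 2).* A triple in $\mathbb Z_d$ has gaps $k_1,k_2,k_3$, and the numbers $v_p=u_{k_p}\in[-1,1]$ sum to $1$. For an odd function $f$, call $f(v_1)+f(v_2)+f(v_3)$ the *weight* of the triple.

Suppose that all weights are nonnegative. Multiply the first inequality in (22) by the weight and sum over triples. Using (20), with $O_{ab}=f(u_{[b-a]})$ and $F_{ab}=z_{[b-a]}$ for $a\ne b$, we get
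$$\langle f,z\rangle\ge-\kappa_3\sum_{k=1}^{d-1}\frac{T_k}d\,y_k, \tag{23}$$
where $T_k$ is the total weight of the triples containing $0$ and $k$.

Since $v_p+v_{p'}\ge0$ for $p\ne p'$, we have $\sum_pv_p^j\ge0$. For fixed $v_1$, the function $1-\sum_pv_p^j$ is concave on the segment $v_2+v_3=1-v_1$, $|v_2|,|v_3|\le1$, and vanishes at its endpoints. Thus $0\le\sum_pv_p^j\le1$. For both $f=u^j$ and $f=u-u^j$, all weights therefore lie in $[0,1]$, and $T_k/d\le1$.

For $f=u-u^j$, the same concavity bounds $T_k/d$ by the integral of the weight over the position of the third point. The two arcs determined by $0$ and $x=k/d$ contribute
$$(1-x)(1-u^j)-\frac{1-u^{j+1}}{j+1}\qquad\text{and}\qquad x(1+u^j)-\frac{1-u^{j+1}}{j+1}.$$
Their sum is $\frac{j-1}{j+1}(1-u^{j+1})\le\frac{j-1}4(1-u^4)$. Both parts now follow from (23).

*Part 3).* For $d\ge4$, sum the second inequality in (22) over all compositions of $d$ into four positive parts. There are $\binom{d-k-1}2$ compositions with $k_1=k$, and $(k-1)(d-k-1)$ with $k_1+k_2=k$. Symmetrizing under $k\mapsto d-k$ and removing a positive factor gives
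$$(d-2)\sigma_4\langle1,y\rangle+d\,\tau_4\langle u,z\rangle\ge0,$$
which implies the claim. For $d=3$, the first inequality in (22) gives $\langle u,z\rangle\ge-\frac13\kappa_3\langle1,y\rangle$, and $\kappa_3\le3\kappa_4$. ∎

## Appendix D: Proof of Lemma 6

We show that $C$ has nonnegative Fourier coefficients. It is then positive definite, and therefore
$$\Omega\ge1-d\,C(0)=1-\frac{\lambda\varphi''(1)}2=1-\frac{\lambda\pi}{\sin\alpha}\ge1-\frac{\pi\sqrt2}5>0 .$$

Both $W$ and $W'$ vanish at $0$ and $1$. Hence $C$ has mean zero, and after two integrations by parts it suffices to prove that
$$\int_{-1}^1\varphi(u)e^{i\pi n(u-1)}\,du\le0\qquad(n\ge1).$$

The function $\varphi$ is even, real on the real axis, and holomorphic on $|\operatorname{Re}u|\le1$. In this strip it is $O(|u|^3e^{\pi|\operatorname{Im}u|/2})$ at infinity. Moving the contour to the upward rays from $\pm1$ turns the integral into
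$$2\int_0^\infty\operatorname{Im}\varphi(1+it)\,e^{-\pi nt}\,dt,\qquad\varphi(1+it)=-t\sinh\frac{\pi t}2\cdot\frac{(1+it)(2+it)}{\sin(\alpha+i\alpha t)}.$$
For $t>0$,
$$0\le\arg\sin(\alpha+i\alpha t)=\arctan(\cot\alpha\tanh\alpha t)\le\arctan t .$$
The last fraction therefore has its argument in $(0,\pi)$, and $\operatorname{Im}\varphi(1+it)<0$. ∎

## References

[1] D. Collins, N. Gisin, N. Linden, S. Massar, and S. Popescu, "Bell inequalities for arbitrarily high-dimensional systems," *Phys. Rev. Lett.*, vol. 88, 040404, 2002.

[2] J. Barrett, A. Kent, and S. Pironio, "Maximally nonlocal and monogamous quantum correlations," *Phys. Rev. Lett.*, vol. 97, 170409, 2006.

[3] T. Durt, D. Kaszlikowski, and M. Żukowski, "Violations of local realism with quantum systems described by $N$-dimensional Hilbert spaces up to $N=16$," *Phys. Rev. A*, vol. 64, 024101, 2001.

[4] A. Acín, T. Durt, N. Gisin, and J. I. Latorre, "Quantum nonlocality in two three-level systems," *Phys. Rev. A*, vol. 65, 052325, 2002.

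[5] "The power of CGLMP inequalities," Problem 27, *Open Quantum Problems*, IQOQI Vienna, oqp.iqoqi.oeaw.ac.at.

[6] S. Zohren and R. D. Gill, "Maximal violation of the Collins–Gisin–Linden–Massar–Popescu inequality for infinite dimensional states," *Phys. Rev. Lett.*, vol. 100, 120406, 2008.

[7] A. Tavakoli, S. Zohren, and M. Pawłowski, "Maximal non-classicality in multi-setting Bell inequalities," arXiv:1506.04331.

[8] B. S. Cirel'son, "Quantum generalizations of Bell's inequality," *Lett. Math. Phys.*, vol. 4, pp. 93–100, 1980.

[9] S. Wehner, "Tsirelson bounds for generalized Clauser–Horne–Shimony–Holt inequalities," *Phys. Rev. A*, vol. 73, 022110, 2006.

[10] B. Lang, T. Vértesi, and M. Navascués, "Closed sets of correlations: answers from the zoo," arXiv:1402.2850.

[11] P.-S. Lin, T. Vértesi, and Y.-C. Liang, "Naturally restricted subsets of nonsignaling correlations: typicality and convergence," arXiv:2107.05646.

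[12] A. Salavrakos, R. Augusiak, J. Tura, P. Wittek, A. Acín, and S. Pironio, "Bell inequalities tailored to maximally entangled states," *Phys. Rev. Lett.*, vol. 119, 040402, 2017.

[13] S. Sarkar, D. Saha, J. Kaniewski, and R. Augusiak, "Self-testing quantum systems of arbitrary local dimension with minimal number of measurements," *npj Quantum Inf.*, vol. 7, 151, 2021.

[14] H. R. Stahl, "Proof of the BMV conjecture," *Acta Math.*, vol. 211, pp. 255–290, 2013.

[15] A. Eremenko, "Herbert Stahl's proof of the BMV conjecture," *Sb. Math.*, vol. 206, pp. 87–92, 2015.

[16] O. Heinävaara, "Tracial joint spectral measures," arXiv:2310.03227.

[17] T. Kato, *Perturbation Theory for Linear Operators*. Springer, 1995.

[18] E. M. Stein and G. Weiss, "An extension of a theorem of Marcinkiewicz and some of its applications," *J. Math. Mech.*, vol. 8, pp. 263–284, 1959.
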